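\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{algorithm}[3]{\bigskip\noindent\textbf{Algorithm #1}(#2) {\itshape #3}\begin{description}}{\end{description}\medskip}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\W}{\mathrm{W[1]}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Em}{Em}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\match}{match}
\DeclareMathOperator{\id}{id}

\title{Modular counting of graph motifs:\\ Orbits, emulators, and a complete dichotomy}
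\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph motif parameters are the linear combinations of subgraph counts. Their exact complexity can be read off from their expansion into homomorphism counts (Curticapean, Dell, and Marx, STOC 2017), but this expansion has denominators and cannot be reduced modulo an integer. We show that counting homomorphisms \emph{up to automorphisms of the pattern} gives a basis over the integers that plays the same role for every modulus.

This yields a dichotomy for all integer-valued graph motif parameters modulo any fixed~$q$. A family is fixed-parameter tractable if the patterns whose coefficients survive modulo~$q$ have bounded tree-width. Otherwise, it is equivalent to counting $k$-cliques modulo a divisor $r>1$ of~$q$. This supplies the framework asked for by Curticapean, Dell, and Husfeldt (ESA 2021). We also prove that the relevant width equals the Weisfeiler--Leman dimension of the modular count, and that every family on the tractable side is the residue of a family that can be counted exactly in fpt-time. As an application, the $2t$-dimensional Weisfeiler--Leman algorithm determines the number of perfect matchings modulo~$2^t$.
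\end{abstract}

\section{Introduction}

The complexity of counting small patterns exactly is governed by a single invariant. Following Curticapean, Dell, and Marx~\cite{CDM}, call a function on graphs a \emph{graph motif parameter} if it is a finite linear combination of subgraph counts. Examples are the number of copies of a fixed graph, the number of homomorphisms from a fixed graph, and the number of $k$-vertex induced subgraphs or $k$-edge subgraphs with a prescribed property. Every such function has a unique expansion
\begin{equation}\label{eq:hom}
  f=\sum_F a_F\cdot\hom(F,\cdot)
\end{equation}
into homomorphism counts, with rational coefficients. Let $\tw(f)$ be the largest tree-width of a graph $F$ with $a_F\neq0$. A recursively enumerable family of graph motif parameters is fixed-parameter tractable if $\tw(f)$ is bounded on it, and $\#\W$-hard otherwise~\cite{CDM}.

In this paper, we prove the corresponding theorem for counting \emph{modulo an arbitrary integer}~$q$. Modular counting can be much easier than exact counting. The number of $k$-matchings has $\tw(f)=\Theta(k)$, yet it can be computed modulo any fixed power of two in polynomial time~\cite{Valiant,HN}. Curticapean, Dell, and Husfeldt~\cite{CDH} extended this algorithm to patterns that become matchings after a bounded number of vertex deletions. They also proved hardness for $k$-matchings modulo odd integers and for $k$-paths modulo~$2$, and they conjectured a classification for single patterns. Goldberg and Roth~\cite{GR} confirmed the parity case of that conjecture for hereditary classes and for trees. Peyerimhoff et al.~\cite{PRSSV} classified the problem of counting homomorphisms modulo a prime, and they proved hardness for $k$-forests modulo odd primes. Hardness modulo primes is also known for induced subgraphs with various properties~\cite{DRSW,DMW,CN}.

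These results concern particular families. Both~\cite{CDH} and~\cite{GR} identify the general tool that is missing: a version of~\eqref{eq:hom} that makes sense modulo~$q$. The obstacle lies in the denominators. For instance, the number of triangles is $\hom(K_3,\cdot)/6$, while $\hom(K_3,\cdot)$ itself carries no information modulo $2$ or~$3$. Coloring the pattern removes the denominators and gives sufficient conditions for hardness~\cite{PRSSV,GR}, but it does not give an algorithm when these conditions fail.

We change the basis instead. The group $\Aut(F)$ acts on the homomorphisms from $F$ to $G$, and we let $\orb(F,G)$ be the number of orbits. From now on, a \emph{motif parameter} is a graph motif parameter with integer values. We show that every motif parameter has a unique expansion
\begin{equation}\label{eq:orb}
  f=\sum_F c_F\cdot\orb(F,\cdot)\qquad\text{with }c_F\in\Z .
\end{equation}
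The \emph{width of $f$ modulo $q$} is
\[
  \tw_q(f)=\max\{\,\tw(F) : c_F\not\equiv0\pmod q\,\},
\]
where the maximum of the empty set is~$0$. This number is computable from $f$ and~$q$, and it decides the complexity of the modular count.

\begin{theorem}\label{thm:dichotomy}
Let $q\ge2$ have the prime factorization $p_1^{a_1}\cdots p_s^{a_s}$, and let $\mathcal F$ be a recursively enumerable family of motif parameters. Let $r$ be the product of those primes $p_i$ for which the width modulo $p_i^{a_i}$ is unbounded on~$\mathcal F$. Consider the problem of computing $f(G)\bmod q$, given $f\in\mathcal F$ and an $n$-vertex graph~$G$.
\begin{enumerate}
\item If $r=1$, the problem can be solved in time $g(f)\cdot n^{w+1}$, where $w=\max_{f\in\mathcal F}\tw_q(f)$ and $g$ is computable.
\item If $r>1$, the problem is equivalent to counting $k$-cliques modulo $r$ under Turing fpt-reductions. In particular, it is $\Mod_p\W$-hard for every prime $p$ dividing~$r$.
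\end{enumerate}
\end{theorem}

The theorem applies to every class of subgraph patterns, to homomorphism counts, and to every computable property of induced or edge-induced subgraphs. Figure~\ref{fig:overview} compares it with the exact theory.

\begin{figure}[t]
\centering\small
\begin{tabular}{lll}
\toprule
 & exact counting & counting modulo $q$ (this paper)\\
\midrule
basis & $\hom(F,\cdot)$, rational coefficients & $\orb(F,\cdot)$, coefficients in $\Z_q$\\
exponent of the algorithm & $\tw(f)+1$ & $\tw_q(f)+1$\\
unbounded width & $\#\W$-hard & $\Mod_p\W$-hard for some prime $p\mid q$\\
Weisfeiler--Leman dimension & $\tw(f)$ & $\tw_q(f)$\\
width of $k$-matchings & $\Theta(k)$ & $\Theta(\min\{k,t\})$ if $q=2^t$, else $\Theta(k)$\\
\bottomrule
\end{tabular}
\caption{\label{fig:overview}The exact theory~\cite{CDM,Neuen,LB} and its modular counterpart. The right column consists of Theorems~\ref{thm:dichotomy}, \ref{thm:wl}, and~\ref{thm:matchings}.}
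\end{figure}

Why should a count become easy modulo~$q$? The classical example is that the permanent agrees modulo~$2$ with the determinant, which is easy over the integers. Our second theorem shows that every tractable case of Theorem~\ref{thm:dichotomy} has an explanation of this kind. It also describes the width without reference to any basis. For exact counts, the Weisfeiler--Leman dimension was determined by Neuen~\cite{Neuen} and by Lanzinger and Barcel\'o~\cite{LB}.

\begin{theorem}\label{thm:wl}
For every motif parameter $f$ and every $q\ge2$, the following numbers are equal:
\begin{enumerate}
\item[(a)] the width $\tw_q(f)$;
\item[(b)] the minimum of $\tw(f')$ over all motif parameters $f'$ with $f'\equiv f\pmod q$;
\item[(c)] the Weisfeiler--Leman dimension of the function $G\mapsto f(G)\bmod q$.
\end{enumerate}
\end{theorem}

In this form, the dichotomy extends beyond linear combinations. Call a graph invariant \emph{periodic} if there are $k$ and $m$ such that its value on $G$ is determined by the residues modulo~$m$ of the numbers of $H$-subgraphs in $G$, where $H$ ranges over the graphs with at most $k$ vertices. This includes all Boolean combinations of congruences between motif parameters, with arbitrarily mixed moduli.

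\begin{theorem}\label{thm:periodic}
Evaluating the members of a recursively enumerable family of periodic invariants is fixed-parameter tractable if their Weisfeiler--Leman dimension is bounded. Otherwise, it is $\W$-hard under randomized Turing fpt-reductions.
\end{theorem}

The exact theory also has a fine-grained form, known as \emph{complexity monotonicity}: the sum~\eqref{eq:hom} is as hard as its hardest term~\cite{CDM}. We obtain a modular version, in which the upper and lower bounds differ only in the power of~$p$. Here $\col(F,G)$ is the number of vertex-colorful copies of $F$ in an $F$-colored graph~$G$.

\begin{theorem}\label{thm:monotone}
Given a motif parameter $f$ and a power $q$ of a prime $p$, one can compute a finite set $\mathcal D$ of graphs and an integer $N$ such that
\begin{enumerate}
\item $f\bmod q$ reduces to the functions $\col(F,\cdot)\bmod p^N$ with $F\in\mathcal D$, and
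\item $\col(F,\cdot)\bmod p$ reduces to $f\bmod q$ for every $F\in\mathcal D$.
\end{enumerate}
For fixed $f$ and $q$, these reductions take linear time and make a constant number of queries.
\end{theorem}

Finally, we return to matchings. Dawar and Wilsenach~\cite{DW} proved that the number of perfect matchings has linear Weisfeiler--Leman dimension modulo every odd prime. We show that the dimension is bounded modulo every fixed power of two. Let $\match_k(G)$ be the number of $k$-edge matchings in~$G$.

\begin{theorem}\label{thm:matchings}
For all $k,t\ge1$, we have $\tw_{2^t}(\match_k)\le2t$. Hence two graphs that are not distinguished by the $2t$-dimensional Weisfeiler--Leman algorithm have the same number of perfect matchings modulo~$2^t$. Moreover, $\tw_q(\match_k)$ is $\Theta(\min\{k,t\})$ for $q=2^t$, and $\Theta(k)$ if $q$ is not a power of two.
\end{theorem}

\medskip

The proofs rest on one notion, that of a locally surjective homomorphism, or \emph{emulation}. Such maps cannot increase tree-width. Burnside's lemma expresses $\orb(F,\cdot)$ through quotients of $F$ that are emulated by~$F$, which gives the algorithm. For hardness, we construct a filter with vertex multiplicities $\pm1$ that keeps exactly the emulations of a chosen pattern. It needs no division, so it works for every modulus.

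Several ingredients have precedents. Trading fixed-point counts for orbit counts to gain integrality is the idea behind necklace and Burnside rings~\cite{MR,DS}. Quotients by automorphisms of prime order were used for modular homomorphism counting in~\cite{PRSSV}. Curticapean~\cite{CFIcount} filters exact homomorphism expansions by taking products with the graphs of Cai, F\"urer, and Immerman~\cite{CFI}. Neuen~\cite{Neuen} used the robber strategies behind tree-width to show that Roberson's oddomorphisms~\cite{Roberson} cannot increase tree-width, and our Lemmas~\ref{lem:emulation} and~\ref{lem:cfi} use the same strategies.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected, and isomorphic patterns are identified. The graph without vertices is allowed and has tree-width~$0$. We write $N_F(v)$ for the neighborhood of $v$ in~$F$, and $G+G'$ for a disjoint union.

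\paragraph*{Motif parameters}
Let $\Hom(F,G)$ be the set of homomorphisms from $F$ to $G$, let $\hom(F,G)$ be its size, and let $\sub(H,G)$ be the number of subgraphs of $G$ isomorphic to~$H$. For every~$k$, the functions $\hom(F,\cdot)$ and the functions $\sub(H,\cdot)$ with patterns on at most $k$ vertices are two bases of the same rational vector space, and the change of basis is computable~\cite{Lovasz,CDM}. Since $\hom(F+F',\cdot)=\hom(F,\cdot)\hom(F',\cdot)$, products of motif parameters are motif parameters.

A rational combination $f=\sum_H\alpha_H\sub(H,\cdot)$ is integer-valued if and only if all $\alpha_H$ are integers. Indeed, if $H$ is minimal in the subgraph order with $\alpha_H\notin\Z$, then $f(H)\notin\Z$. Applying this to $f/q$ shows that $f\equiv0\pmod q$ if and only if $q$ divides all~$\alpha_H$.

An \emph{$F$-colored graph} is a graph $G$ together with a homomorphism $c\colon G\to F$. We let $\col(F,G)$ be the number of $\psi\in\Hom(F,G)$ with $c\psi=\id$.

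\paragraph*{Tree-width and the Weisfeiler--Leman dimension}
If $\tw(F)\le w$, then $\hom(F,G)$ can be computed with $g(F)\cdot n^{w+1}$ arithmetic operations for a computable function~$g$~\cite{DST}. We charge unit time for these operations.

Let $w=\tw(F)\ge1$. By a theorem of Seymour and Thomas~\cite{ST}, the graph $F$ has a \emph{haven}. This is a map $\beta$ that assigns to each set $S$ of at most $w$ vertices the vertex set $\beta(S)$ of a component of $F-S$, such that $\beta(S')\subseteq\beta(S)$ whenever $S\subseteq S'$.

We write $G\approx_wG'$ if $\hom(J,G)=\hom(J,G')$ for all graphs $J$ with $\tw(J)\le w$. For $w\ge1$, this holds if and only if the $w$-dimensional Weisfeiler--Leman algorithm does not distinguish $G$ from $G'$~\cite{Dvorak,DGR}. The \emph{Weisfeiler--Leman dimension} of a graph invariant is the least $w\ge0$ such that the invariant is constant on the classes of~$\approx_w$.

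\paragraph*{Background from complexity theory}
A motif parameter is given by its nonzero coefficients $\alpha_H$. A periodic invariant is given by $k$, $m$, and a table of values. In both cases, the parameter of the evaluation problem is the length of this description. A problem is \emph{$\Mod_p\W$-hard} if counting $k$-cliques modulo $p$ has a Turing fpt-reduction to it. Our source of hardness is the following known result; see \cite[Lemma~5]{CDH} and its proof.

\begin{lemma}\label{lem:colorful}
Let $\mathcal H$ be a recursively enumerable class of graphs of unbounded tree-width. Then counting $k$-cliques has a parsimonious fpt-reduction to computing $\col(F,G)$ for $F\in\mathcal H$.
\end{lemma}

\section{Counting homomorphisms up to symmetry}\label{sec:algorithm}

In this section, we establish the expansion~\eqref{eq:orb} and the algorithmic part of Theorem~\ref{thm:dichotomy}.

\subsection{The orbit basis}

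A subgroup $\Gamma\le\Aut(F)$ acts on $\Hom(F,G)$ by precomposition. Let $\orb_\Gamma(F,G)$ be the number of orbits, so that $\orb(F,G)=\orb_{\Aut(F)}(F,G)$. Proper subgroups are needed only in Section~\ref{sec:monotone}.

\begin{lemma}\label{lem:basis}
The difference $\orb_\Gamma(F,\cdot)-[\Aut(F):\Gamma]\cdot\sub(F,\cdot)$ is an integer combination of functions $\sub(H,\cdot)$ with $|V(H)|<|V(F)|$. Consequently, every motif parameter $f$ has a unique expansion~\eqref{eq:orb}. It is computable, and its coefficients modulo $q$ depend only on $f\bmod q$.
\end{lemma}

\begin{proof}
The \emph{image} of $\psi\in\Hom(F,G)$ is the subgraph with vertices $\psi(V(F))$ and edges $\psi(E(F))$. It is constant on orbits, and the number of orbits with a given image depends only on the isomorphism type of that image. If $\psi$ is not injective, its image has fewer vertices than~$F$. If $\psi$ is injective, its image is a copy of~$F$, and the $|\Aut(F)|$ homomorphisms with this image form $[\Aut(F):\Gamma]$ orbits. This proves the first claim.

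For $\Gamma=\Aut(F)$, the matrix that expresses the orbit counts in terms of subgraph counts is therefore integral and unitriangular. Its inverse is integral too, and the remaining claims follow.
\end{proof}

For example, $\match_2=\orb(2K_2,\cdot)-\orb(K_{1,2},\cdot)+\orb(K_2,\cdot)$. We call the set of graphs $F$ with $q\nmid c_F$ the \emph{support of $f$ modulo~$q$}.

Call $\gamma\in\Aut(F)$ \emph{admissible} if no cycle of the permutation $\gamma$ contains two adjacent vertices. In this case, let $F/\gamma$ be the simple graph obtained by identifying the vertices within each cycle. The homomorphisms from $F$ that are fixed by $\gamma$ correspond to the homomorphisms from $F/\gamma$. An automorphism that is not admissible fixes no homomorphism, because hosts have no loops. Thus Burnside's lemma gives
\begin{equation}\label{eq:burnside}
  \orb_\Gamma(F,G)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma\text{ admissible}}\hom(F/\gamma,G).
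\end{equation}

\subsection{Emulations and tree-width}

Identifying vertices can increase tree-width arbitrarily: every graph without isolated vertices is a quotient of a matching. The quotients in~\eqref{eq:burnside} are better behaved.

\begin{definition}
A homomorphism $\varphi\colon J\to F$ is an \emph{emulation} if it is surjective on vertices and $\varphi(N_J(u))=N_F(\varphi(u))$ holds for all $u\in V(J)$. If such a map exists, then $J$ \emph{emulates}~$F$.
\end{definition}

For admissible $\gamma$, the quotient map $F\to F/\gamma$ is an emulation. Indeed, if $\gamma^i(u)$ is adjacent to~$v$, then $u$ is adjacent to $\gamma^{-i}(v)$. Note also that a bijective emulation is an isomorphism.

\begin{lemma}\label{lem:emulation}
If $J$ emulates $F$, then $\tw(J)\ge\tw(F)$.
\end{lemma}

\begin{proof}
Let $\varphi\colon J\to F$ be an emulation, and suppose that $\tw(J)<w=\tw(F)$. Take a haven $\beta$ of $F$ and a rooted tree decomposition of $J$ whose bags $B_x$ have size at most~$w$. Call a node $x$ \emph{alive} if some vertex $u$ that occurs in the subtree rooted at $x$ satisfies $\varphi(u)\in\beta(\varphi(B_x))$. The root is alive because $\varphi$ is surjective. We show that every alive node has an alive child, which is impossible in a finite tree.

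Let $u$ witness that $x$ is alive. Since $\varphi(u)\notin\varphi(B_x)$, the vertex $u$ occurs in the subtree of some child $y$ of~$x$. Put $S=B_x\cap B_y$. The connected set $\beta(\varphi(S))$ contains both $\beta(\varphi(B_x))$ and $\beta(\varphi(B_y))$. Hence it contains a path from $\varphi(u)$ to a vertex of $\beta(\varphi(B_y))$. As $\varphi$ is surjective on neighborhoods, this path lifts edge by edge to a walk in $J$ from $u$ to some vertex~$u'$. The path avoids $\varphi(S)$, so the walk avoids~$S$. Since $S$ separates the vertices that occur in the subtree of $y$ from all others, $u'$ occurs in that subtree. Thus $y$ is alive.
\end{proof}

\begin{algorithm}{ModEval}{$f,q,G$}{Given a motif parameter $f$, a modulus $q$, and a graph $G$, this algorithm computes $f(G)\bmod q$.}
\item[E1] (Change the basis.) Compute the coefficients $c_F$ in~\eqref{eq:orb}.
\item[E2] (Lift.) Let $f'=\sum_Fc_F\orb(F,\cdot)$, where $F$ ranges over the support of $f$ modulo~$q$.
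\item[E3] (Count exactly.) Expand $f'$ into homomorphism counts by~\eqref{eq:burnside}. Compute each of them exactly, by dynamic programming over an optimal tree decomposition of its pattern.
\item[E4] (Reduce.) Combine these counts to obtain the integer $f'(G)$, and output it modulo~$q$.
\end{algorithm}

\begin{lemma}\label{lem:algorithm}
The motif parameter $f'$ satisfies $f'\equiv f\pmod q$ and $\tw(f')\le\tw_q(f)$. Hence ModEval is correct and runs in time $g(f,q)\cdot n^{\tw_q(f)+1}$ for a computable function~$g$.
\end{lemma}

\begin{proof}
Orbit counts are integers, so the terms discarded in E2 are multiples of~$q$. Every pattern in E3 has the form $F/\gamma$ with $F$ in the support. By Lemma~\ref{lem:emulation}, its tree-width is at most $\tw(F)\le\tw_q(f)$.
\end{proof}

\section{Hardness of unbounded width}\label{sec:hardness}

In this section, we complete the proof of Theorem~\ref{thm:dichotomy}. We first show that modular counts can be evaluated on graphs with negative vertex multiplicities. We then use such graphs to isolate one term of~\eqref{eq:orb}.

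\subsection{Negative multiplicities}

For a graph $X$ and $m\in\N^{V(X)}$, the \emph{blow-up} $X[m]$ replaces each vertex $x$ by $m_x$ pairwise non-adjacent copies, where copies of adjacent vertices are adjacent. Then
\[
  \hom(J,X[m])=\sum_{\psi\in\Hom(J,X)}\ \prod_{u\in V(J)}m_{\psi(u)} .
\]
Therefore $f(X[m])$ is a polynomial in $m$ for every motif parameter~$f$. We use this polynomial to define $f(X[m])$ for all $m\in\Z^{V(X)}$.

Let $D$ be a common denominator of the coefficients in~\eqref{eq:hom}. Then $D\cdot f(X[m])$ has integer coefficients as a polynomial in~$m$. Hence
\begin{equation}\label{eq:period}
  m\equiv m'\pmod{qD}\quad\Longrightarrow\quad f(X[m])-f(X[m'])\in q\Z .
\end{equation}
Choosing $m'$ non-negative shows that $f(X[m])$ is an integer, and that its residue modulo $q$ is the residue of $f$ on an ordinary graph.

\subsection{A filter for emulations}

Let $G$ be an $F$-colored graph with coloring~$c$. We construct a graph $G^\star$ and multiplicities as follows.
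\begin{enumerate}
\item The vertices of $G^\star$ are the pairs $(a,T)$ with $a\in V(G)$ and $T\subseteq N_F(c(a))$.
\item The vertices $(a,S)$ and $(b,T)$ are adjacent if $ab\in E(G)$, $c(b)\in S$, and $c(a)\in T$.
\item For $U\subseteq V(F)$, the vector $m^U$ gives $(a,T)$ the multiplicity $(-1)^{|N_F(c(a))\setminus T|}$ if $c(a)\in U$, and $0$ otherwise.
\end{enumerate}
Define the linear operator
\begin{equation}\label{eq:filter}
  (\Lambda_Ff)(G)=\sum_{U\subseteq V(F)}(-1)^{|V(F)\setminus U|}\,f\bigl(G^\star[m^U]\bigr).
\end{equation}
Let $\Em(J,G)$ be the set of all $\psi\in\Hom(J,G)$ such that $c\psi\colon J\to F$ is an emulation. This set is invariant under $\Aut(J)$.

\begin{lemma}\label{lem:filter}
For every graph $J$, the following hold.
\begin{enumerate}
\item[(i)] If $f=\hom(J,\cdot)$, then $(\Lambda_Ff)(G)=|\Em(J,G)|$.
\item[(ii)] If $f=\orb(J,\cdot)$, then $(\Lambda_Ff)(G)$ is the number of $\Aut(J)$-orbits on $\Em(J,G)$.
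\end{enumerate}
\end{lemma}

\begin{proof}
A homomorphism from $J$ to $G^\star$ consists of a homomorphism $\psi\colon J\to G$ and, writing $\varphi=c\psi$, a set $T_u$ for each $u\in V(J)$ with
\begin{equation}\label{eq:interval}
  \varphi(N_J(u))\subseteq T_u\subseteq N_F(\varphi(u)).
\end{equation}
The sets $T_u$ are chosen independently. The sum of $(-1)^{|N_F(\varphi(u))\setminus T_u|}$ over the interval~\eqref{eq:interval} is $1$ if its two ends coincide, and $0$ otherwise. Thus $\hom(J,G^\star[m^U])$ counts the maps $\psi$ for which $\varphi$ is surjective on all neighborhoods and takes its values in~$U$. Inclusion-exclusion over $U$ keeps those for which $\varphi$ is onto $V(F)$. This proves~(i).

For (ii), let $\gamma\in\Aut(J)$ be admissible, with quotient map $\pi\colon J\to J/\gamma$. The homomorphisms $J\to G$ fixed by $\gamma$ are the maps $\psi'\pi$ with $\psi'\in\Hom(J/\gamma,G)$. As $\pi$ is an emulation, the maps $c\psi'\pi$ and $c\psi'$ have the same image, and they send $N_J(u)$ and $N_{J/\gamma}(\pi(u))$, respectively, to the same set. So one of them is an emulation if and only if the other is. Hence $\gamma$ has exactly $|\Em(J/\gamma,G)|$ fixed points in $\Em(J,G)$. Applying $\Lambda_F$ to~\eqref{eq:burnside} and using (i), we find that $(\Lambda_Ff)(G)$ is the average number of fixed points of $\Aut(J)$ on $\Em(J,G)$. This is the number of orbits.
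\end{proof}

Among the graphs of largest tree-width in the support of $f$ modulo $q$, consider those with the most vertices. We call each of them a \emph{leading graph} of $f$ modulo~$q$.

\begin{lemma}\label{lem:isolate}
If $F$ is a leading graph of $f$ modulo $q$, then every $F$-colored graph $G$ satisfies
\[
  (\Lambda_Ff)(G)\equiv c_F\cdot\col(F,G)\pmod q .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:filter}(ii), a term $c_J\orb(J,\cdot)$ contributes modulo $q$ only if $J$ is in the support and emulates~$F$. In that case, Lemma~\ref{lem:emulation} gives $\tw(J)\ge\tw(F)$, and surjectivity gives $|V(J)|\ge|V(F)|$. Since $F$ is leading, both are equalities. The emulation is then bijective, so $J\cong F$.

The set $\Em(F,G)$ consists of the maps $\psi$ with $c\psi\in\Aut(F)$. Each of its orbits contains exactly one map with $c\psi=\id$, so there are $\col(F,G)$ orbits.
\end{proof}

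\begin{algorithm}{Isolate}{$f,q,F,G$}{Given a leading graph $F$ of $f$ modulo $q$, an $F$-colored graph $G$, and an oracle for $f\bmod q$, this algorithm computes $c_F\cdot\col(F,G)\bmod q$.}
\item[I1] (Remove the signs.) Compute $D$ as in~\eqref{eq:period}. For each $U\subseteq V(F)$, obtain $\overline m^U$ from $m^U$ by replacing every entry $-1$ with $qD-1$.
\item[I2] (Query.) For each $U$, query the oracle on the uncolored graph $G^\star[\overline m^U]$.
\item[I3] (Combine.) Output the sum of the answers, with the signs from~\eqref{eq:filter}, modulo~$q$.
\end{algorithm}

Correctness follows from~\eqref{eq:period} and Lemma~\ref{lem:isolate}. There are $2^{|V(F)|}$ queries, each with at most $qD\cdot2^{|V(F)|}\cdot|V(G)|$ vertices. For the reduction in the opposite direction we use the following routine fact, proved in the appendix.

\begin{lemma}\label{lem:membership}
For every prime power $p^a$, evaluating motif parameters modulo $p^a$ has a Turing fpt-reduction to counting $k$-cliques modulo~$p$.
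\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The width modulo $q$ is the maximum of the widths modulo the prime powers $p_i^{a_i}$. So the first claim is Lemma~\ref{lem:algorithm}.

For the second claim, let $p=p_i$ divide $r$, and put $a=a_i$. The leading graphs modulo $p^a$ of the members of $\mathcal F$ form a recursively enumerable class of unbounded tree-width. Given a graph $F$ from this class and an $F$-colored graph $G$, enumerate $\mathcal F$ until a parameter $f$ with leading graph $F$ appears. An oracle for $f\bmod q$ also gives $f\bmod p^a$, so Isolate computes $c_F\cdot\col(F,G)\bmod p^a$. Since $p^a\nmid c_F$, this determines $\col(F,G)\bmod p$. By Lemma~\ref{lem:colorful}, we can thus count cliques modulo each prime factor of $r$, and hence modulo~$r$.

Conversely, compute $f(G)\bmod p_i^{a_i}$ by Lemma~\ref{lem:membership} if $p_i$ divides $r$, and by ModEval otherwise. The Chinese remainder theorem then gives $f(G)\bmod q$.
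\end{proof}

\subsection{Reading off the width}

The filter also yields the width without a change of basis. Color $F$ by the identity and put
\[
  \widehat f(F)=(\Lambda_Ff)(F).
\]

\begin{corollary}\label{cor:criterion}
We have $\tw_q(f)=\max\{\,\tw(F):\widehat f(F)\not\equiv0\pmod q\,\}$.
\end{corollary}

\begin{proof}
If $\widehat f(F)\not\equiv0$, then by Lemma~\ref{lem:filter}(ii) some graph in the support emulates $F$. So $\tw(F)\le\tw_q(f)$ by Lemma~\ref{lem:emulation}. Conversely, a leading graph $F$ satisfies $\widehat f(F)\equiv c_F\not\equiv0$ by Lemma~\ref{lem:isolate}.
\end{proof}

For instance, by Lemma~\ref{lem:filter}(i), the width of $\hom(H,\cdot)$ modulo $q$ is the largest tree-width of a graph $F$ such that the number of emulations $H\to F$ is not divisible by~$q$. With Theorem~\ref{thm:dichotomy}, this classifies the problem of counting homomorphisms from a restricted pattern class modulo every integer. The case of prime moduli is due to~\cite{PRSSV}.

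\section{The Weisfeiler--Leman dimension of modular counts}\label{sec:wl}

In this section, we prove Theorems~\ref{thm:wl} and~\ref{thm:periodic}. The lower bound applies the filter to the Cai--F\"urer--Immerman graphs~\cite{CFI} over a field whose characteristic does not divide~$q$. The properties we need are standard; the appendix contains a proof.

\begin{lemma}\label{lem:cfi}
Let $F$ be a graph with $\tw(F)\ge1$, and let $\ell$ be a prime. There are $F$-colored graphs $Y_0$ and $Y_1$ with the following properties.
\begin{enumerate}
\item[(i)] The number $\col(F,Y_0)$ is a power of $\ell$, and $\col(F,Y_1)=0$.
\item[(ii)] If $\tw(J)<\tw(F)$ and $\varphi\in\Hom(J,F)$, then the number of $\psi\in\Hom(J,Y_i)$ with $c\psi=\varphi$ is the same for $i=0$ and $i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:wl}]
Lemma~\ref{lem:algorithm} shows that (b) is at most (a). Every motif parameter $f'$ is constant on the classes of $\approx_{\tw(f')}$, so (c) is at most~(b). It remains to show that (c) is at least $w=\tw_q(f)$, and we may assume $w\ge1$.

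Let $F$ be a leading graph and let $\ell$ be a prime that does not divide~$q$. Take $Y_0$ and $Y_1$ from Lemma~\ref{lem:cfi}. Algorithm Isolate outputs $c_F\ell^j\not\equiv0$ on $Y_0$, for some $j$, and it outputs $0$ on~$Y_1$. So there is a set $U$ for which the two queried graphs $Z_i=Y_i^\star[\overline m^U]$ satisfy $f(Z_0)\not\equiv f(Z_1)\pmod q$.

The multiplicity of a vertex $(a,T)$ depends only on $c(a)$ and~$T$. By~\eqref{eq:interval}, the number $\hom(J,Z_i)$ is therefore a sum over $\psi\in\Hom(J,Y_i)$ of a weight that depends only on $c\psi$. Lemma~\ref{lem:cfi}(ii) now gives $Z_0\approx_{w-1}Z_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
We show that each periodic invariant $\Psi$ is equivalent to a finite tuple of modular motif parameters. Let $k$ and $m\ge2$ be as in the definition, and let $\mathcal C$ be the set of nonempty connected graphs with at most $k$ vertices. Homomorphism counts multiply over the components of the pattern, and homomorphic images of connected graphs are connected. So every subgraph count with at most $k$ pattern vertices is a rational polynomial in the counts $\sub(H,\cdot)$ with $H\in\mathcal C$. After multiplying $m$ by a common denominator of these polynomials, we can write $\Psi(G)=\theta(s(G))$, where
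\[
  s(G)=\bigl(\sub(H,G)\bmod m\bigr)_{H\in\mathcal C}\ \in\ A:=\Z_m^{\mathcal C}.
\]
We have $s(G+G')=s(G)+s(G')$. The vectors $s(H)$ with $H\in\mathcal C$ form a unitriangular matrix, so for each $x\in A$ we can construct a graph $B_x$ with $s(B_x)=x$.

Let $K=\{\,y\in A:\theta(x+y)=\theta(x)\text{ for all }x\in A\,\}$, which is a subgroup. For each linear form $\chi\colon A\to\Z_m$ that vanishes on $K$, the function $\chi\circ s$ is the residue modulo $m$ of a motif parameter~$f_\chi$. These forms separate the elements of $A/K$, because the exponent of $A/K$ divides~$m$. Hence the residues $f_\chi(G)\bmod m$ determine the coset $s(G)+K$, and thus they determine~$\Psi(G)$. Conversely, the values $\Psi(G+B_x)=\theta(s(G)+x)$ for $x\in A$ determine this coset, and thus all $f_\chi(G)\bmod m$.

Since $G\approx_wG'$ implies $G+B_x\approx_wG'+B_x$, the invariant $\Psi$ has the same Weisfeiler--Leman dimension as the tuple of residues $f_\chi\bmod m$. By Theorem~\ref{thm:wl}, this dimension is $\max_\chi\tw_m(f_\chi)$. If it is bounded over the family, then ModEval gives an fpt-algorithm.

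Otherwise, the leading graphs $F$ of the parameters $f_\chi$ form a recursively enumerable class of unbounded tree-width. For each such $F$, Isolate lets us compute $\col(F,\cdot)$ modulo a prime factor $p$ of $m/\gcd(m,c_F)$. As in \cite[Lemma~4]{CDH}, this suffices to detect colorful copies. Delete each vertex of the host independently with probability $1/2$. The number of surviving copies is a multilinear polynomial of degree $|V(F)|$ in the vertex indicators, with coefficients in $\{0,1\}$. If a copy exists, this polynomial is nonzero over $\Z_p$, so its value is nonzero with probability at least $2^{-|V(F)|}$. We repeat this test $O(2^{|V(F)|})$ times, and Lemma~\ref{lem:colorful} gives $\W$-hardness.
\end{proof}

\section{Complexity monotonicity modulo prime powers}\label{sec:monotone}

In this section, we prove Theorem~\ref{thm:monotone}. Isolate reaches only the leading graphs. To reach every term, we count orbits under Sylow subgroups.

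We use both uncolored and $F$-colored patterns. For colored patterns, all homomorphisms, subgraphs, and automorphisms are required to preserve colors. Equation~\eqref{eq:burnside} and the first claim of Lemma~\ref{lem:basis} then hold with the same proofs. For each pattern $A$, fix a Sylow $p$-subgroup $P_A$ of $\Aut(A)$, and put $\sigma(A,\cdot)=\orb_{P_A}(A,\cdot)$. The matrix that expresses these functions in terms of subgraph counts is integral and triangular, with diagonal entries prime to~$p$.

Write $A\succeq A'$ if $A'$ arises from $A$ by zero or more steps, each of which takes the quotient by an admissible automorphism of $p$-power order. Every nontrivial step loses vertices, so $\succeq$ is a partial order. For $F$-colored graphs $G$ and $X$, let $G\otimes X$ have as its vertices the pairs of equally colored vertices, where two pairs are adjacent if they are adjacent in both coordinates.

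\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
By triangularity, we can compute integers $b_J\in\{0,\dots,q-1\}$ such that $f'=\sum_Jb_J\sigma(J,\cdot)$ is congruent to $f$ modulo~$q$. Let $\mathcal D$ consist of all $F$ such that $J\succeq F$ for some $J$ with $b_J\ne0$. By~\eqref{eq:burnside},
\[
  f'=\sum_{J\in\mathcal D}a_J\hom(J,\cdot),
\]
where the denominators of the $a_J$ are powers of~$p$. If $F$ is $\succeq$-maximal in $\mathcal D$, then $b_F\neq0$ and $a_F=b_F/|P_F|$.

For the first claim, let $p^N$ be $q$ times a common denominator of the~$a_J$ that is a power of $p$. The numbers $\hom(J,G)\bmod p^N$ then determine $f'(G)\bmod q$. Moreover, $\hom(J,G)=\col(J,J\times G)$, where the categorical product $J\times G$ is colored by its first coordinate.

For the second claim, we first reduce to maximal graphs. Let $\pi\colon F\to F/\gamma$ be the quotient map of an admissible automorphism of $p$-power order, and let $G$ be $(F/\gamma)$-colored by~$c$. Form $F\otimes G$ with respect to the colorings $\pi$ and $c$, and color it by its first coordinate. Then $\col(F,F\otimes G)$ counts the maps $\psi\in\Hom(F,G)$ with $c\psi=\pi$. The $p$-group $\langle\gamma\rangle$ acts on these maps with exactly $\col(F/\gamma,G)$ fixed points. Hence
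\[
  \col(F/\gamma,G)\equiv\col(F,F\otimes G)\pmod p ,
\]
and it suffices to treat a graph $F$ that is $\succeq$-maximal in~$\mathcal D$.

Let $k$ bound the number of vertices of the graphs in $\mathcal D$, and let $\mathcal A$ be the finite set of isomorphism types of $F$-colored graphs with at most $k$ vertices. Write $F^\circ$ for $(F,\id)$. The matrix $(\sigma(A,X))_{A,X\in\mathcal A}$ is the product of a triangular matrix with diagonal entries prime to $p$ and the unitriangular matrix $(\sub(A,X))_{A,X\in\mathcal A}$. So its determinant $d$ is prime to~$p$, and we can compute integers $\lambda_X$ such that $\sum_X\lambda_X\sigma(A,X)$ equals $d$ for $A=F^\circ$ and $0$ for all other $A\in\mathcal A$.

Put $h(A)=\sum_X\lambda_X\hom(A,X)$. As $F^\circ$ has no nontrivial automorphisms, $h(F^\circ)=d$. For $A\ne F^\circ$, equation~\eqref{eq:burnside} gives
\[
  h(A)=-\sum_{\gamma\in P_A\setminus\{1\}\text{ admissible}}h(A/\gamma).
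\]
By induction on the number of vertices, $h(A)=0$ unless $A\succeq F^\circ$.

Now let $G$ be $F$-colored. Grouping the homomorphisms $J\to G\otimes X$ by the coloring $\varphi$ that they induce on $J$, we get
\[
  \sum_{X\in\mathcal A}\lambda_Xf'(G\otimes X)
  =\sum_{J\in\mathcal D}a_J\sum_{\varphi\in\Hom(J,F)}\hom\bigl((J,\varphi),G\bigr)\cdot h\bigl((J,\varphi)\bigr).
\]
A nonzero term has $(J,\varphi)\succeq F^\circ$, and hence $J\succeq F$. By maximality, $J=F$. Then $(F,\varphi)\cong F^\circ$, which means that $\varphi\in\Aut(F)$. The right side therefore equals
\[
  b_F\cdot\frac{|\Aut(F)|}{|P_F|}\cdot d\cdot\col(F,G).
\]
Here $q\nmid b_F$, and the two middle factors are prime to~$p$. The oracle gives the left side modulo~$q$, so we obtain $\col(F,G)\bmod p$.

Every query in this proof is a product of the input with fixed graphs, and so it can be constructed in linear time.
\end{proof}

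\section{Counting matchings modulo $2^t$}\label{sec:matchings}

In this section, we prove Theorem~\ref{thm:matchings} by evaluating the criterion of Corollary~\ref{cor:criterion}. Fix a graph $F$, introduce a variable $y_e$ for each edge, and let $E(v)$ be the set of edges at~$v$. Define the power series
\[
  P_v=\prod_{T\subseteq E(v)}\Bigl(1+\sum_{e\in T}y_e\Bigr)^{(-1)^{|E(v)\setminus T|}},
\]
which has integer coefficients. For $\mu\in\N^{E(F)}$, let $\kappa_v(\mu)$ be the coefficient of $\prod_{e\in E(v)}y_e^{\mu_e}$ in $P_v-1$.

\begin{lemma}\label{lem:matchings}
We have
\begin{equation}\label{eq:matchings}
  \widehat{\match_k}(F)=\sum_{\mu\,:\,\sum_e\mu_e=k}\ \prod_{e\in E(F)}\mu_e!\prod_{v\in V(F)}\kappa_v(\mu).
\end{equation}
Moreover, $\kappa_v(\mu)=0$ if $\mu_e=0$ for some $e\in E(v)$. If $v$ has degree $d\ge1$ and $\mu_e=1$ for all $e\in E(v)$, then $\kappa_v(\mu)=(-1)^{d-1}(d-1)!$.
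\end{lemma}

\begin{proof}
Identify each set $T\subseteq N_F(v)$ with the corresponding subset of $E(v)$, and first let $m$ be non-negative. Call a copy of $(v,T)$ in $F^\star[m]$ \emph{eligible} for $e$ if $e\in T$. The edges of $F^\star[m]$ above $e=uv$ form a complete bipartite graph between the eligible vertices above $u$ and those above~$v$.

A matching with $\mu_e$ edges above each $e$ is specified in two steps. First, above each vertex $v$, choose pairwise disjoint sets for the edges $e\in E(v)$, where the set for $e$ consists of $\mu_e$ vertices eligible for~$e$. Second, for each $e$, choose one of the $\mu_e!$ bijections between its two sets. The number of choices at $v$ is the coefficient of $\prod_{e\in E(v)}y_e^{\mu_e}$ in
\[
  \prod_{T\subseteq E(v)}\Bigl(1+\sum_{e\in T}y_e\Bigr)^{m_{(v,T)}} .
\]
This coefficient is a polynomial in $m$, so the resulting formula for $\match_k(F^\star[m])$ holds for all integer vectors. For $m=m^U$, the series is $P_v$ if $v\in U$, and it is $1$ otherwise. The alternating sum over $U$ gives~\eqref{eq:matchings}.

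If we set $y_e=0$ for some $e\in E(v)$, then the factors of $P_v$ for $T\setminus\{e\}$ and $T\cup\{e\}$ cancel. So $P_v-1$ is divisible by $\prod_{e\in E(v)}y_e$, which proves the second claim. For $d\ge1$, it follows that this monomial has the same coefficient in $P_v-1$ as in $\log P_v$. In the logarithm, only the factor with $T=E(v)$ contributes to it, and the contribution is $(-1)^{d-1}d!/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matchings}]
Suppose that $F$ has $b$ vertices of degree at least~$3$, and consider a nonzero term of~\eqref{eq:matchings}. It has $\mu_e\ge1$ for all~$e$. Let $v$ be one of the $b$ vertices. If $\mu_e=1$ for all $e\in E(v)$, then $\kappa_v(\mu)$ is even. Otherwise, $v$ is an endpoint of an edge $e$ for which $\mu_e!$ is even, and each edge has only two endpoints. So the term is divisible by $2^{\lceil b/2\rceil}$.

Consequently, $\widehat{\match_k}(F)\not\equiv0\pmod{2^t}$ implies $b\le2t-2$. Deleting these $b$ vertices leaves paths and cycles, so $\tw(F)\le b+2\le2t$. Corollary~\ref{cor:criterion} gives $\tw_{2^t}(\match_k)\le2t$.

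If $G\approx_{2t}G'$, then $G$ and $G'$ have the same number $n$ of vertices, and by Theorem~\ref{thm:wl} we have $\match_k(G)\equiv\match_k(G')\pmod{2^t}$ for every~$k$. For even $n$, the case $k=n/2$ is the statement about perfect matchings. For odd $n$, neither graph has one.

It remains to prove the asymptotic bounds. A nonzero term of~\eqref{eq:matchings} requires $|E(F)|\le k$, so $\tw_q(\match_k)\le k$ for every~$q$. If $F$ has exactly $k$ edges, no isolated vertices, and maximum degree at most~$3$, then only $\mu=(1,\dots,1)$ contributes, and
\[
  \widehat{\match_k}(F)=\pm2^b .
\]
Taking $F=kK_2$ shows that the width is always at least~$1$. For every even $b\ge4$, there is a $3$-regular graph with $b$ vertices and tree-width $\Omega(b)$, since random $3$-regular graphs are expanders~\cite{Bollobas,GM}. If $3b/2\le k$, we subdivide its edges until there are exactly $k$ of them, which does not decrease the tree-width. If $q$ is not a power of two, we choose the largest even $b\le2k/3$. If $q=2^t$, we choose the largest even $b\le\min\{2k/3,\,t-1\}$. In both cases $q\nmid2^b$, and Corollary~\ref{cor:criterion} gives the lower bound. When this choice yields $b<4$, the bound $1$ suffices.
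\end{proof}

\section{Conclusion}

We have classified the parameterized complexity of all motif parameters modulo every fixed integer. As in the exact setting, the criterion is computable for each parameter, but evaluating it along a given infinite family is a separate combinatorial task. In particular, Corollary~\ref{cor:criterion} turns the conjecture of~\cite{CDH} on single patterns into a divisibility statement about the integers $\widehat f(F)$ for $f=\sub(H,\cdot)$. We have evaluated these integers only for matchings.

Two questions concern the strength of the reductions.
\begin{itemize}
\item Does $\col(F,\cdot)\bmod p^N$ have the same optimal time exponent as $\col(F,\cdot)\bmod p$, for all fixed $F$ and~$N$? This would close the gap in Theorem~\ref{thm:monotone}.
\item Our filter is exponential in the degrees of the leading graph. Is a family $\Mod_p\mathrm P$-hard under non-uniform polynomial-time reductions whenever its width modulo $p$ grows polynomially in the size of its patterns?
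\end{itemize}

\appendix

\section{Omitted proofs from Sections~\ref{sec:hardness} and~\ref{sec:wl}}

\begin{proof}[Proof of Lemma~\ref{lem:membership}]
By adding multiples of $p^a$ to the coefficients $\alpha_H$, we may assume that $f$ is non-negative. By Lucas' theorem, the base-$p$ digit of $f(G)$ in position $j$ is $\binom{f(G)}{p^j}\bmod p$. The function $\binom f{p^j}$ is a rational polynomial in $f$ with integer values. So it is a motif parameter, and we can compute its expansion as an integer combination of subgraph counts. Using this for $j=0,\dots,a-1$, it suffices to compute numbers $\sub(H,G)$ modulo~$p$.

Let $h=|V(H)|$, and order $V(G)$ linearly. For each graph $H'$ on $\{1,\dots,h\}$ that is isomorphic to $H$, construct a graph on $\{1,\dots,h\}\times V(G)$ as follows. For $i<j$, join $(i,u)$ and $(j,v)$ if $u<v$ and, in case $ij\in E(H')$, also $uv\in E(G)$. The $h$-cliques of this graph correspond to the tuples $v_1<\dots<v_h$ for which $i\mapsto v_i$ embeds $H'$ into~$G$. Each $H$-subgraph of $G$ arises from exactly one graph $H'$ and one tuple. Hence $\sub(H,G)$ is the sum of these clique counts.
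\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cfi}]
Let $\beta$ be a haven of $F$, and fix a vertex $z\in\beta(\emptyset)$. We write $[\,\cdot\,]$ for the indicator of a statement. For $i\in\{0,1\}$, the vertices of $Y_i$ with color $v$ are the pairs $(v,\xi)$ with
\[
  \xi\in\Z_\ell^{N_F(v)}\qquad\text{and}\qquad\sum_{v'\in N_F(v)}\xi(v')=i\cdot[v=z].
\]
The vertices $(v,\xi)$ and $(v',\xi')$ are adjacent if $vv'\in E(F)$ and $\xi(v')+\xi'(v)=0$.

For fixed $\varphi\in\Hom(J,F)$, the maps $\psi\in\Hom(J,Y_i)$ with $c\psi=\varphi$ are the solutions of a linear system over~$\Z_\ell$. The system for $i=0$ is the homogeneous part of the system for $i=1$. For $J=F$ and $\varphi=\id$, the homogeneous solutions form a vector space. For $i=1$, adding up all vertex equations and using the edge equations gives $0=1$. This proves~(i).

For (ii), it suffices to find one solution for $i=1$. For $s\in V(F)$, an \emph{$s$-flow} is a function $\eta$ from the ordered pairs of adjacent vertices of $F$ to $\Z_\ell$ such that $\eta(v,v')=-\eta(v',v)$ and
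\[
  \sum_{v'\in N_F(v)}\eta(v,v')=[v=z]-[v=s]\qquad\text{for all }v\in V(F).
\]
The zero function is a $z$-flow. Adding one unit along a path from $s$ to $s'$ turns an $s$-flow into an $s'$-flow.

Take a rooted tree decomposition of $J$ whose bags $B_x$ have size at most $\tw(F)$. For each node~$x$, choose a vertex $s_x\in\beta(\varphi(B_x))$. We define an $s_x$-flow $\eta_x$ from the root downwards. At the root $x$, use a path from $z$ to $s_x$ inside $\beta(\emptyset)$. For a child $y$ of a node $x$, put $S=B_x\cap B_y$, and obtain $\eta_y$ from $\eta_x$ by using a path from $s_x$ to $s_y$ inside $\beta(\varphi(S))$. This path avoids $\varphi(S)$, so $\eta_x$ and $\eta_y$ agree on all edges incident to $\varphi(S)$.

Map each vertex $u\in B_x$ to $\bigl(\varphi(u),\eta_x(\varphi(u),\cdot)\bigr)$. This does not depend on $x$, because the bags containing $u$ form a subtree. The pair is a vertex of $Y_1$, because $\varphi(u)\ne s_x$. Adjacent vertices of $J$ share a bag, so their images are adjacent by antisymmetry. This is the required solution.
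\end{proof}

\end{document}
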